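\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\newcommand{\ad}{{\rm ad}}
\newcommand{\BB}{\mathbb B}
\newcommand{\GG}{\mathbb G}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
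\newcommand{\gO}{\mathfrak O}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\os}{{\bar s}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

\begin{document}

\title{Families of adic curves: stable reduction and relative skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"ubner and Temkin triangulated each fiber of a smooth adic curve over an affinoid field and retracted it onto a skeleton. We treat all fibers at once, over an arbitrary locally strongly noetherian analytic adic base. We prove that a smooth relative curve acquires a semistable model \'etale locally on the base, and that this model can be chosen minimally. We then show that any relative curve whose non-smooth locus has relative dimension zero possesses a relative skeleton, without any base change: the metric deformations of the fibers form a single continuous map. The assumption on the singularities cannot be dropped.
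\end{abstract}

\maketitle

\section{Introduction}
This paper extends the structure theory of adic curves from a single fiber to families. Let $X$ be a smooth quasi-compact curve over $\Spa(k,k^+)$, where $k^+$ is a microbial valuation ring of any rank. The triangulation theorem of H\"ubner and Temkin \cite[\S4.7]{HT} cuts the geometric fiber of $X$ over one chosen point of $\Spa(k,k^+)$ into h-discs and h-annuli. This yields a finite graph, called a skeleton, onto which that fiber is deformed.

We consider a morphism $X\to S$ of finite type and pure relative dimension one between quasi-compact quasi-separated analytic adic spaces (see \S\ref{convsec}). There is no ground field, and the spaces need not be separated or reduced. Our main results are as follows.
\begin{itemize}
\item[(A)] If $X$ is smooth over $S$, then \'etale locally on $S$ it has a semistable model. This model can be chosen to dominate any given model, and to be the smallest such model over every geometric point. See Theorem~\ref{stableth}.
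\item[(B)] Assume only that $X$ is smooth over $S$ outside a closed subspace $Z$ of relative dimension zero. Then there is a subset $\Delta\subset X$ containing $Z$ such that every geometric fiber of $\Delta$ is a skeleton, and the metric deformations of all fibers onto these skeletons form a continuous map $\II_S\times_SX\to X$. Here $\II_S$ is the relative unit interval. No base change is needed. See Theorem~\ref{skelth}.
\end{itemize}
Claim (B) applies, for instance, to flat families of rigid curves with geometrically reduced fibers. It can fail for a flat family with a single non-reduced fiber, see Example~\ref{counterexam}.

\subsection{Motivation}
In \cite[\S5.3]{HT} a skeleton of one fiber is extended to the generizations of its points, and the authors state the expectation that there is a skeleton of the whole curve, all of whose fibers are skeletons. In \cite[\S5.1]{HT} they also propose to study skeletons of the fibers of a general morphism, with a view to inductive constructions in higher dimensions. For $S=\Spa(k,k^+)$, claim (B) provides such a skeleton of the whole curve, and for a general $S$ it provides such families. Claim (A) gives triangulations of all geometric fibers simultaneously (Lemma~\ref{tubelem}). Over an affinoid field it also supplies semistable formal models, which are not constructed in \cite{HT}.

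Let us describe the other work closest to ours. The algebraic counterpart of (A) is Temkin's stable modification theorem \cite{Tem10}, and this is our main input. Over a field of rank one, Baldassarri \cite{Bal} transferred it to formal curves by means of Elkik's theorem \cite{Elk}, and we use the same idea over a geometric point. Over rigid analytic bases, results in the spirit of (A) go back to L\"utkebohmert's work on compactifications of smooth curve fibrations \cite[\S5]{Lut}; see also the local uniformization theorems of \cite{Har,Tem17,Zav}. Formal models over more general bases are studied by Dine \cite{Din} and by Kaib and Werner \cite{KW}. Deformations in families were constructed by Berkovich \cite{Ber} for polystable fibrations, and by Hrushovski and Loeser \cite{HL} for algebraic families of curves. In (B) neither a polystable model nor an algebraization is given, and continuity holds in the adic topology, at points of all ranks.

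\begin{rem}
Ducros and Loeser \cite{DL} recently triangulated algebraic curves over valued fields of arbitrary rank by model-theoretic methods. They deduce semistable reduction in rank one and announce further work on models in higher rank. Their triangulation theorem concerns one curve over one valued field.
\end{rem}

\subsection{Overview of the paper}
Section~\ref{modelsec} sets up a light version of Raynaud's theory, in which a model is just a formal covering. In Section~\ref{pointsec} we construct stable models over a geometric point and show that their skeletons are the smallest ones. We use the description of the projective line and the metric formalism of \cite{HT}, but not the triangulation theorem. In Section~\ref{familysec} we spread stable models out to an \'etale neighborhood, proving (A).

Claim (B) is proved in Section~\ref{skelsec}. For a semistable model, continuity comes from Berkovich's idea of letting a torus act. Minimality allows us to descend to $S$ and to glue over the charts of a model. To handle singularities we cut $X\setminus Z$ into infinitely many shells around $Z$. The union of their smallest skeletons is still a finite graph in each fiber, and the deformation extends continuously across $Z$ because it preserves the shells.

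\subsection{Conventions}\label{convsec}
An {\em affinoid} is a space $\Spa(A,A^+)$, where $A$ is a complete strongly noetherian Tate ring, and all adic spaces are locally affinoid. We refer to \cite{Hub} for their basic properties. The letter $\pi$ denotes a topologically nilpotent unit on the affinoid at hand, $\BB^n_S$ is the closed unit polydisc, and $\wt{k(x)}$ is the residue field of $k(x)^+$. An {\em $S$-curve} is a morphism $X\to S$ of finite type and pure relative dimension one between quasi-compact quasi-separated (qcqs) spaces.

A {\em geometric point} over $s\in S$ is $\ol S=\Spa(C,C^+)$, where $C$ is a completed algebraic closure of $k(s)$ and $C^+$ extends $k(s)^+$. We write $\os$ for its closed point and set $\ol X=X\times_S\ol S$. The fiber $X_s$ is the quotient of the geometric fiber $\ol X_\os$ by the decomposition group, see \cite[\S4.3]{HT}.

A {\em nodal curve} over a ring is a flat finitely presented scheme whose geometric fibers are of pure dimension one with at worst ordinary double points. Its dualizing sheaf $\omega$ is invertible and commutes with base change.

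\section{Models}\label{modelsec}

\subsection{Formal coverings}
The following formalism is adapted from Bosch \cite{Bos}.

\subsubsection{Formal subsets}
Let $U=\Spa(B,B^+)$. A subset $U_b=\{|b|=1\}$ with $b\in B^+$ is called {\em principal}, and a union of principal subsets is called {\em formal}. The Huber pair of $U_b$ is the completion of $(B[1/b],B^+[1/b])$, hence
\begin{equation}\label{loceq}
\begin{split}
\cO(U_b)/\pi^n\cO^+(U_b)&=(B/\pi^nB^+)[1/b],\\
\cO^+(U_b)/\pi^n&=(B^+/\pi^n)[1/b].
\end{split}
\end{equation}
In particular, a subset of $U_b$ is principal in $U_b$ if and only if it is principal in $U$.

The formal subsets are the preimages of open sets under the specialization map $\spe\colon U\to\Spec(B^+/\pi)$. This map is surjective: given a prime $\mathfrak p\ni\pi$, take a minimal prime $\mathfrak q\subset\mathfrak p$ and a valuation ring $V$ dominating $(B^+/\mathfrak q)_{\mathfrak p}$, and pass to $V/\bigcap_n\pi^nV$. It is also closed, since it is spectral and specializations lift by composing valuations.

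\subsubsection{Models}
A {\em model} $\gX$ of an adic space $X$ is a covering by open affinoids such that the intersection of any two of them is formal in both. These affinoids and their principal subsets are the {\em charts} of $\gX$, and unions of charts are the {\em formal subsets} of $\gX$. They form the {\em formal topology}. The intersection of two charts is covered by subsets that are principal in both.

We say that $\gX'$ {\em dominates} $\gX$ if every formal subset of $\gX$ is formal for $\gX'$. It suffices to check this on a covering by charts of $\gX$, because $\{|b|=1\}$ is formal whenever $O$ is formal and $b\in\cO^+(O)$. Models dominating each other are called {\em equivalent}.

\subsection{Existence of models}
This subsection follows Raynaud's argument, cf.\ \cite{BL,Din}. We include the proofs because we need them for non-reduced spaces and for arbitrary coherent ideals.

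\subsubsection{Lattices}
Let $\gX$ be a model of a qcqs space $X$, and let $I\subseteq\cO_X$ be a coherent ideal. A {\em lattice in $I$} is a subsheaf $L\subseteq I$ for the formal topology, which is locally generated over $\cO^+$ by finitely many generators $g_j$ of $I$. Note that $\max_j|g_j(x)|$ depends only on $L$ and $x$.

\begin{lem}\label{latticelem}
Any lattice $L$ in $I$ over a quasi-compact formal subset $O$, possibly empty, extends to $X$. If $I=\cO_X$ and $L\subseteq\cO^+$, then the extension can be chosen inside $\cO^+$.
\end{lem}
\begin{proof}
Adding one chart at a time, we can assume that $X=\Spa(B,B^+)$ is a chart. Choose generators $g_1,\dots,g_m$ of $I$, scaled so that the lattice $M$ they generate contains $L$ over $O$. For the second claim take $M=\cO^+$. Choose $n$ such that $\pi^nM\subseteq L$ over $O$.

A presentation $\cO^l\to\cO^m\to I\to0$ exhibits $I/\pi^nM$ as the cokernel of a map $(\cO/\pi^{n'}\cO^+)^l\to(\cO/\pi^n\cO^+)^m$ for a large $n'$. By \eqref{loceq} it is a quasi-coherent sheaf on $\Spec(B^+)$, and so $M/\pi^nM$ is quasi-coherent on $\Spec(B^+/\pi^n)$. Its finite type subsheaf $L/\pi^nM$ over $\spe(O)$ extends to a finite type subsheaf over the whole scheme by \cite[Tag 01PF]{St}. The preimage of this extension in $M$ is the required lattice.
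\end{proof}

\subsubsection{Blow ups}
Let $L$ be a lattice in $\cO_X$. For each chart $U$ and each finite system $g_j$ of generators of $L|_U$, consider the rational subsets
$$U(j)=\{x\in U:\ |g_l(x)|\le|g_j(x)|\ \text{for all }l\}.$$
They form a model $\gX_L$, called the {\em blow up} along $L$. Indeed, over a common principal subset of $U$ and $U'$, the set $U(j)\cap U'(j')$ is cut out of $U(j)$ by $|g'_{j'}/g_j|=1$. Clearly, $\gX_L$ dominates $\gX$, and $\gX_{LL'}$ dominates $\gX_L$. If $\gX'$ dominates $\gX$, then $L$ generates a lattice on $\gX'$. The model $\gX'_L$ is covered by the charts $U'\cap U(j)$, where $U'\subseteq U$ is a chart of $\gX'$, so it is the smallest model dominating both $\gX'$ and $\gX_L$.

\begin{prop}\label{modelprop}
Let $X$ be a qcqs adic space.

(i) Given a model of $X$, any finite family of quasi-compact open subsets becomes formal after a blow up.

(ii) For any affinoid covering of $X$, there is a model whose charts are rational subsets of members of this covering.
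\end{prop}
\begin{proof}
(i) Each of the given sets is a finite union of rational subsets of charts. Each such rational subset is of the form $U(j)$ for a lattice on a chart $U$. Extend these lattices to $X$ and blow up their product.

(ii) By induction, it suffices to treat a union $X=X_1\cup X_2$ of quasi-compact open subspaces with models $\gX_1,\gX_2$ as required. By (i) we can assume that $O=X_1\cap X_2$ is formal in both. Let $\gO_1,\gO_2$ be the induced models of $O$. Blowing up $\gX_1$, we achieve that $\gO_1$ dominates $\gO_2$. Next, choose a lattice $L$ on $\gX_2$ such that $(\gO_2)_L$ dominates $\gO_1$. Then $(\gO_1)_L$ and $(\gO_2)_L$ are equivalent. Extend $L$ from $\gO_1$ to $\gX_1$. The charts of $(\gX_1)_L$ and $(\gX_2)_L$ together form a model of $X$.
\end{proof}

\subsubsection{Models of curves}
An {\em $S$-chart} of an $S$-curve $X$ is an open affinoid admitting a closed immersion into a polydisc over an open affinoid of $S$. Rational subsets of $S$-charts are $S$-charts. From now on, models of $S$-curves are given by finitely many $S$-charts. Such models exist by Proposition~\ref{modelprop}.

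\subsection{Semistable models}
In this subsection $S=\Spa(A,A^+)$ and $\pi\in A$.

\subsubsection{Generic fibers}
For $\cU=\Spec(R)$ with $R=A^+[T_1,\dots,T_n]/(F_1,\dots,F_m)$, let $\cU^\ad$ be the closed subspace $F=0$ of $\BB^n_S$. It represents the functor $Y\mapsto\Hom_{A^+}(R,\cO^+(Y))$. This construction commutes with fiber products and base changes, preserves \'etale morphisms and open coverings, and extends to non-affine schemes. There is a continuous specialization map $\spe\colon\cU^\ad\to\cU$.

\begin{lem}\label{etalelem}
Let $\cU'\to\cU$ be \'etale and $x\in\cU^\ad$. The points $x'\in\cU'^\ad$ over $x$ correspond bijectively to the points $y'$ of $\cU'\times_\cU\Spec\wt{k(x)}$. The extension $k(x')/k(x)$ is unramified, with residue field $k(y')$.
\end{lem}
\begin{proof}
Assume that the schemes are affine. The points $x'$ are the valuation rings of the factors of $R'\otimes_Rk(x)$ that extend $k(x)^+$ and contain the image of $R'$. As $R'\otimes_Rk(x)^+$ is \'etale over $k(x)^+$, these are precisely its local rings at the points of the closed fiber.
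\end{proof}

\subsubsection{Semistable charts}
A {\em semistable chart} is a smooth $S$-curve of the form $\cU^\ad$, where $\cU$ is an affine nodal curve over $A^+$. Set $\cN_a=\Spec(A^+[u,v]/(uv-a))$, so that $\cN_1=\GG_m$. We call $\cU$ {\em toric} if it is \'etale over $\cN_a$ for some $a\in A^+\cap A^\times$.

\begin{lem}\label{chartlem}
Let $U=\cU^\ad$ be a semistable chart, with $\cU=\Spec(R)$.

(i) The Huber pair of $U$ is the completion of $(R[1/\pi],R)$. In particular, $\cO^+(U)/\pi^n=R/\pi^n$.

(ii) There are \'etale morphisms $\Spa(A_i,A_i^+)\to S$ and toric $A_i^+$-curves $\cU_i$, \'etale over $\cU\otimes A_i^+$, such that the maps $\cU_i^\ad\to U$ are jointly surjective.
\end{lem}
\begin{proof}
Each point of $\cU$ has an affine \'etale neighborhood $\cU'$ which is \'etale over $N=A'[u,v]/(uv-a)$, where $A'$ is an \'etale $A^+$-algebra. At a smooth point we take $a=1$, and at a node this is \cite[Tag 0CBY]{St}.

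(i) We should show that $R$ is integrally closed in $R[1/\pi]$. Integral closure commutes with \'etale base change \cite[Tag 03GE]{St}. So $A'$ is integrally closed in $A'[1/\pi]$, and it suffices to treat $N$. If an element of $N[1/\pi]$ is integral over $N$, then its images after inverting $u$ and $v$ lie in $A'[u^{\pm1}]$ and $A'[v^{\pm1}]$, respectively. Hence its coefficients in the basis $1,u^i,v^i$ lie in $A'$.

(ii) Localizing $A'$, we can assume that the open image of $\cU'$ contains the locus $u=v=a=0$. By Lemma~\ref{etalelem}, a zero of $a$ on $S'=(\Spec A')^\ad$ would then give a non-smooth point of $\cU'^\ad$. Thus $a$ is invertible on $S'$, and the base change of $\cU'$ from $A'$ to $\cO^+(S')$ is toric. The surjectivity follows from Lemma~\ref{etalelem}.
\end{proof}

\subsubsection{Semistable and stable models}
A model $\gY$ of a smooth $S$-curve is {\em semistable} if it is given by semistable charts. By \eqref{loceq} and Lemma~\ref{chartlem}(i), the schemes $\Spec(\cO^+(U)/\pi)$ then glue to a nodal curve $\gY_0$ over $A^+/\pi$, whose formation commutes with base change. We call $\gY$ {\em stable} if the sheaf $\omega$ on $\gY_0$ is ample. This does not depend on $\pi$. Both properties are preserved by base changes and by restrictions to quasi-compact formal subsets.

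\begin{rem}\label{formalrem}
If $A^+$ is bounded, then $\cO^+(U)$ is the $\pi$-adic completion of $R$. The formal spectra of these rings glue to a semistable formal curve over $\Spf(A^+)$ in the usual sense, with generic fiber $X$. Formal coverings have the advantage of also making sense when $A^+$ is unbounded.
\end{rem}

\section{Curves over a geometric point}\label{pointsec}
In this section $S=\Spa(C,C^+)$, where $C$ is a complete algebraically closed field and $C^+$ is a valuation ring, and $s$ is the closed point. The map $S\to\Spec(C^+/\pi)$ is a homeomorphism and all quasi-compact open subsets of $S$ are principal. So any $S$-chart is closed in a polydisc over $S$.

\subsection{Skeletons}
We recall what we need from \cite[\S\S2.1--2.2, 4.2--4.5, 4.7]{HT}.

\subsubsection{Discs}
A {\em ranger} is the position, relative to $|C^\times|$, of an element of a larger ordered group. A point $x$ of the affine line over $s$ is determined by the values $|t-c|_x$ for $c\in C$, each of which is zero or a ranger. It is {\em monomial} if $|\sum c_it^i|_x=\max_i|c_i||t|_x^i$ for all polynomials. The line is a tree whose segments are intervals of rangers. A point $x$ of a curve is {\em divisorial} if $\wt{k(x)}$ is transcendental over $\wt{k(s)}$.

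An {\em h-isomorphism} is a bijective \'etale morphism of pseudo-adic spaces that induces isomorphisms of the henselized residue fields. It is a homeomorphism preserving the fields $\wt{k(x)}$ and the metric. By a {\em disc} in $X_s$ we mean a constructible closed h-disc of \cite{HT}. This is a closed constructible subset $D$ such that some function $t$, defined near $D$, induces an h-isomorphism $D\to\{|t|<1\}_s$. The monomial point of $D$ of the largest radius is its {\em maximal point}, and the rest of $D$ is open in $X_s$. The divisorial generization of the maximal point in $X_s$ will be called the {\em root} of $D$.

\subsubsection{The metric deformation}\label{deformsec}
A {\em skeleton} of $X_s$ is a finite graph $\Delta\subset X_s$ with divisorial or classical vertices, whose complement is a disjoint union of discs with roots in $\Delta$. If $X$ is not reduced, we apply this definition to $X_{\rm red}$.

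Let $\II_s$ be the set of monomial points of the closed unit disc over $s$. We identify such a point with its radius $r$. This is a connected totally ordered space with endpoints $0$ and $1$. The {\em metric deformation} $\Phi_\Delta\colon\II_s\times X_s\to X_s$ fixes $\Delta$. If $x$ lies in a disc $D$ of the complement, then $\Phi_\Delta(1,x)$ is the root of $D$, and for $r<1$ the point $\Phi_\Delta(r,x)\in D$ is given by
\begin{equation}\label{defeq}
|t-c|_{\Phi_\Delta(r,x)}=\max(r,|t-c|_x),\qquad c\in C.
\end{equation}
This is the deformation of \cite[\S2.2]{HT}, written multiplicatively. It is determined by $\Delta$ and the metric, so it does not depend on the coordinates $t$.

\subsection{The skeleton of a semistable model}
Let $\gY$ be a semistable model of $X$. For a point $y$ of the closed fiber of $\gY_0$, we call $\tube y=\spe^{-1}(y)\subseteq X_s$ its {\em tube}.

\begin{lem}\label{tubelem}
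(i) The tube of a generic point $y$ is a single divisorial point $x$, and $\wt{k(x)}=k(y)$. We call it a vertex of $\gY$.

(ii) The tube of a smooth closed point $y$ is a disc. Its root is the vertex of the component through $y$.

(iii) The tube of a node $y$ admits h-isomorphisms $\tube y\leftarrow T\to\{|a|<|u|<1\}_s$. The monomial points give an edge $e_y\subset\tube y$ joining the vertices of the two branches, and $\tube y\setminus e_y$ is a disjoint union of discs with roots on $e_y$. The complement in $\tube y$ of the midpoint of $e_y$ is a disjoint union of discs and two h-annuli.
\end{lem}
\begin{proof}
By Lemma~\ref{etalelem}, an \'etale morphism of nodal curves maps the tube of a closed point h-isomorphically onto the tube of its image. Near a smooth point, a chart is \'etale over $\GG_m$. The tubes of $\GG_m$ are the Gauss point and the residue discs, so (i) and (ii) follow from that lemma.

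Let $y$ be a node of a chart $\cU$. As $C^+$ is strictly henselian, the proof of Lemma~\ref{chartlem} gives \'etale morphisms $\cU\leftarrow\cU'\to\cN_a$ over $C^+$, with $a\ne0$, and a point $y'$ over $y$. We take $T=\tube{y'}$. The remaining claims are clear for the standard annulus. So we only have to find coordinates on the discs and on the two half-annuli that are defined on open subsets of $X$ itself.

The ring $\cO_{\cU',y'}/(u,v)^2$ is finite over $C^+$, and it is unramified over $\cO_{\cU,y}$ with the same residue field. Hence it is a quotient of $\cO_{\cU,y}$, and there is $w\in\cO_{\cU,y}$ with $w\equiv u$ modulo $(u,v)^2$. Let $c^2=a$ and pull $\cU'$ back along the map $\cN_c\to\cN_a$ given by $(u,v')\mapsto(u,uv'^2)$. The preimage $E$ of $y'$ is the line $u=0$ over $s$, and near $E$ we have $w=\varepsilon u$ with $\varepsilon\equiv1$ modulo $u$. Thus $(w,v'/\varepsilon)$ is a morphism to $\cN_c$ which is \'etale along $E$ and agrees with $(u,v')$ on $E$. By Lemma~\ref{etalelem}, $w$ maps $T\cap\{|u|\ge|c|\}$ h-isomorphically onto $\{|c|\le|w|<1\}_s$, and $|w-u|<|u|$ there. So $w$ provides the coordinates on this half. The other half is symmetric.
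\end{proof}

\subsubsection{The skeleton}\label{sssec}
By the lemma, the vertices and the edges $e_y$ form a skeleton $\Delta(\gY)_s$, which realizes the dual graph of the closed fiber. The vertices together with the midpoints of the edges form a triangulation in the sense of \cite[\S4.7]{HT}. The edge $e_y$ does not depend on choices, since it is the segment joining the two points of $\tube y$ that have a generization in $X_s\setminus\tube y$. It follows that \'etale morphisms of nodal curves respect the skeletons, map the discs of the complement h-isomorphically, and commute with the metric deformations.

\subsection{Stable models}

\begin{lem}\label{minlem}
Let $\gY$ be a stable model of $X$.

(i) The skeleton $\Delta(\gY)_s$ is contained in every skeleton of $X_s$.

(ii) Every semistable model $\gY'$ of $X$ dominates $\gY$.
\end{lem}
\begin{proof}
We claim that if a vertex $x$ of $\gY$ lies in a disc, or in the tube of a node of $\gY'$, then its valence in $\Delta(\gY)_s$ is at least three. Indeed, comparing with a standard disc or annulus, we see that $\wt{k(x)}$ is a rational function field and that each of its places gives a specialization of $x$ in $X_s$. So each place has a center on the component $E$ corresponding to $x$. Since $\gY_0$ carries an ample sheaf, $E$ is separated. Hence $E$ is proper with normalization $\PP^1$. The degree of $\omega|_E$ is the valence of $x$ minus two, and it is positive, as claimed.

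(i) It suffices to show that $\Delta(\gY)_s$ meets no disc $D$. Recall that $D$ is a tree, and that any segment leaving $D$ passes through its maximal point. This point lies on at most one edge, and the edge passes through it only once. So if $D$ meets the skeleton, then it contains a vertex, the vertices and edges contained in $D$ form a finite forest, and at most one further edge ends in $D$. Then some vertex in $D$ has valence at most one, contradicting the claim.

(ii) By (i), $\Delta(\gY)_s\subseteq\Delta(\gY')_s$. A vertex of $\gY$ that is not a vertex of $\gY'$ would lie inside an edge of $\gY'$ and have valence at most two, again contradicting the claim. Therefore, if $T$ is the tube of a closed point for $\gY'$, then $\spe_\gY(T)$ is a connected pro-constructible subset of a curve and contains no generic points. So it is a single point.

The same argument applies over any point of $S$, after localizing $C^+$. Thus every fiber of $\spe_{\gY'}$ lies in a fiber of $\spe_\gY$. A formal subset of $\gY$ is then open and is a union of fibers of the closed map $\spe_{\gY'}$. Hence it is formal for $\gY'$.
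\end{proof}

\subsubsection{Algebraic input}
We will use the following two theorems.

(a) Any smooth $C$-affinoid algebra $B$ is the algebra of a Weierstrass domain in the analytification of a smooth affine $C$-scheme $\Spec(B_1)$. In particular, $B_1$ has dense image in $B$. This is due to Elkik, see \cite[Th\'eor\`eme~7 and Remarque~2]{Elk} and also \cite[\S3.1]{Tem17}.

(b) Let $\cX$ be a flat finitely presented $C^+$-scheme of pure relative dimension one with smooth generic fiber. Then there is a projective morphism $\cY\to\cX$, which is an isomorphism on generic fibers, such that $\cY$ is a nodal $C^+$-curve and $\omega_\cY$ is ample over $\cX$. This is \cite[Theorems~1.1 and~1.5]{Tem10}. The alteration of the base that occurs there has a section in our case, since $C$ is algebraically closed.

\begin{prop}\label{pointprop}
Let $X$ be a smooth $S$-curve.

(i) Any $S$-chart $U$ of $X$ is of the form $\cY^\ad$, where $\cY$ is a nodal $C^+$-curve with ample $\omega$, which is closed in a projective space over an affine scheme. In particular, $U$ has a stable model.

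(ii) For any model $\gX$ of $X$, the stable models of its charts together form the smallest semistable model dominating $\gX$.
\end{prop}
\begin{proof}
(i) Let $B=\cO(U)$ and take $B_1$ as in (a), of pure dimension one. Perturbing the coordinates of a closed immersion of $U$ into a polydisc by a small enough amount composes it with an automorphism of the polydisc. So we can assume that the coordinates $t_i$ come from $B_1$. Appending small multiples of generators of $B_1$, we can also assume that they generate $B_1$.

Set $R=C^+[t_1,\dots,t_n]\subset B_1$. Then $U\to(\Spec R)^\ad$ is a closed immersion of smooth curves, so its image is defined by an idempotent. Approximating this idempotent by an element $b\in B_1$, we obtain that $U=\cX^\ad$ for $\cX=\Spec(R[b,b^{-1}])$. The scheme $\cX$ is flat and of finite type over a valuation ring, and its generic fiber is a smooth curve. Hence it is finitely presented and of pure relative dimension one. Take $\cY$ as in (b). Then $\cY^\ad=\cX^\ad$ by the valuative criterion of properness, and $\omega_\cY$ is ample because $\cX$ is affine.

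(ii) The intersection of two charts is formal for both of their stable models. The two restrictions to it are stable, hence equivalent by Lemma~\ref{minlem}(ii). So we obtain a model, and the same lemma shows that it is the smallest one.
\end{proof}

\section{Stable reduction over an arbitrary base}\label{familysec}

\subsection{Approximation}

\subsubsection{\'Etale neighborhoods}\label{limitsec}
Fix a geometric point $\ol S=\Spa(C,C^+)$ of a qcqs space $S$, and let $S_\lambda=\Spa(A_\lambda,A_\lambda^+)$ run through its affinoid \'etale neighborhoods. We can assume that $\pi$ is defined on all of them. A subscript $\lambda$ denotes base change to $S_\lambda$. By \cite[\S\S2.4--2.5]{Hub}, $\varinjlim A_\lambda$ has dense image in $C$, and $\ol X=\varprojlim X_\lambda$ as topological spaces for any qcqs $X$ of finite type over some $S_\lambda$.

By compactness of the constructible topology, a pro-constructible subset of $X_\lambda$ with empty preimage in $\ol X$ has empty preimage in $X_\mu$ for large $\mu$. In particular, an identity between quasi-compact open sets that holds in $\ol X$ holds in some $X_\mu$. If $W$ is closed in a polydisc over $S_\lambda$, then $\varinjlim\cO(W_\mu)$ has dense image in $\cO(\ol W)$. Applying compactness to the sets $\{|h|>|\pi^n|\}$, we obtain that
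\begin{equation}\label{limeq}
\varinjlim\cO^+(W_\mu)/\pi^n=\cO^+(\ol W)/\pi^n.
\end{equation}
Finally, the preimage of an open affinoid of $S$ is principal in $\ol S$, and hence in $S_\lambda$ for large $\lambda$. So any $S$-chart becomes closed in a polydisc over $S_\lambda$ for large $\lambda$.

\begin{lem}\label{projlem}
Let $W$ be closed in a polydisc over $S_\lambda$, and let $(z_0:\ldots:z_m)$ be a morphism from $\ol W$ to $\PP^m$. Then each set $\ol W_j=\{|z_l|\le|z_j|\ \text{for all }l\}$ is the base change of an open subspace of some $W_\mu$ which is closed in a polydisc over $S_\mu$.
\end{lem}
\begin{proof}
The morphism corresponds to a direct summand of rank one of $\cO(\ol W)^{m+1}$, which is the image of an idempotent matrix $\ol e$. At any point, the rows of $\ol e$ are the multiples of one non-zero row by $z_0,\dots,z_m$. So $\ol W_j$ is the locus where the $j$-th row contains an entry of maximal absolute value. This maximum is at least $1$, as the trace equals $1$. Hence the locus depends only on $\ol e$ modulo $\pi\cO^+$.

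Approximate $\ol e$ by a matrix $e$ over $\cO(W_\mu)$. Enlarging $\mu$, we can assume that $e$ satisfies the same bound as $\ol e$, and that $\delta=e^2-e$ has entries in $\pi^N\cO^+(W_\mu)$ for a prescribed $N$. The step $e\mapsto e+(1-2e)\delta$ replaces $\delta$ by $4\delta^3-3\delta^2$. Iterating it, we obtain idempotents over $\cO(W_\mu)$ that approximate $\ol e$ arbitrarily well. A close enough one has rank one on $\ol W$, because it vanishes nowhere and its second exterior power is a topologically nilpotent idempotent. So it has rank one on $W_\mu$ for large $\mu$, and defines a morphism $W_\mu\to\PP^m$. The preimage of the $j$-th standard polydisc is open in $W_\mu$ and closed in $\BB^m_{W_\mu}$, and its base change is $\ol W_j$.
\end{proof}

\begin{lem}\label{newtonlem}
Let $W$ be a smooth curve which is closed in a polydisc over $S_\lambda$. Assume that $\ol W=(\Spec\ol R)^\ad$, where $\ol R=C^+[T_1,\dots,T_n]/(\ol F_1,\dots,\ol F_{n-1})$ defines a nodal curve. Then $W_\mu$ is a semistable chart for large $\mu$.
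\end{lem}
\begin{proof}
By smoothness, the Jacobian matrix $\ol J$ of $\ol F$ satisfies $\ol J\,\ol M=\pi^c$ for some $c\ge0$ and some matrix $\ol M$ over $\cO^+(\ol W)$. By \eqref{limeq} we can find $F\in A_\mu^+[T]^{n-1}$, $t\in\cO^+(W_\mu)^n$ and a matrix $M$ over $\cO^+(W_\mu)$ that agree with $\ol F$, $T$ and $\ol M$ modulo $\pi^{2c+2}$, and satisfy
$$F(t)\equiv0,\qquad J(t)M\equiv\pi^c\pmod{\pi^{2c+2}},$$
where $J$ is the Jacobian matrix of $F$. Multiplying $M$ by an invertible matrix, we achieve that $J(t)M=\pi^c$. By Taylor's formula,
$$F(t+\pi^{c+1}Mw)=F(t)+\pi^{2c+1}w+\pi^{2c+2}G(w)$$
for polynomials $G$ over $\cO^+(W_\mu)$. The map $w\mapsto-\pi^{-2c-1}F(t)-\pi G(w)$ is a contraction over any ring of definition in $\cO^+(W_\mu)$ that contains $\pi$ and the finitely many coefficients involved. Its fixed point gives a zero of $F$ congruent to $t$ modulo $\pi$. This is a morphism $\phi\colon W_\mu\to\cU^\ad$, where $\cU=\Spec(R)$ and $R=A_\mu^+[T]/(F)$.

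Over $\ol S$, the morphism $\phi$ comes from a homomorphism between the $\pi$-adic completions of $R\otimes C^+$ and $\ol R$. It is bijective modulo $\pi$ and its target has no $\pi$-torsion, so it is bijective. Thus $\phi$ becomes an isomorphism over $\ol S$.

We now enlarge $\mu$ several times, each time using that a closed set has empty preimage in the limit. First, we achieve that $J$ has maximal rank on $\cU^\ad$, so that $\cU^\ad$ is smooth. Then we achieve that $d\phi$ is invertible, so that $\phi$ is \'etale. Now $\phi$ is open and its diagonal is an open immersion, so we can achieve that both are surjective. Then $\phi$ is an \'etale covering and a monomorphism, hence an isomorphism.

It remains to make $\cU$ nodal. At the image of a point of $\Spec(\ol R/\pi)$, the fiber of $\cU$ is a nodal curve. Since $\cU$ is given by $n-1$ equations, it is flat there. So this image lies in the open locus where $\cU$ is a nodal curve. By \eqref{limeq}, for large $\mu$ this locus contains $V(\pi)$, and hence it contains $D(1+\pi h)$ for some $h\in R$. Inverting $1+\pi h$ does not change $\cU^\ad$.
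\end{proof}

\subsection{The stable reduction theorem}

\begin{theor}\label{stableth}
Let $X$ be a smooth $S$-curve, and let $\gX$ be a model given by $S$-charts $U_1,\dots,U_n$. Then any point of $S$ has an affinoid \'etale neighborhood $S'$ such that $X\times_SS'$ has a semistable model $\gY$ with the following properties:

(i) Each $U_i\times_SS'$ is formal for $\gY$, and the restriction of $\gY$ to it is stable.

(ii) Over every geometric point of $S'$, $\gY$ is the smallest semistable model dominating $\gX$.
\end{theor}
\begin{proof}
Choose a geometric point over the given point and use the notation of \S\ref{limitsec}. Write $\ol U_i=\cY_i^\ad$ as in Proposition~\ref{pointprop}(i). Nodal curves are syntomic, so by \cite[Tag 00SY]{St} each standard affine piece $\{z_j\ne0\}$ of $\cY_i$ is covered by finitely many principal open subschemes which are relative global complete intersections. Let $\ol W_\alpha$ be their generic fibers, for all $i$ and $j$. By Proposition~\ref{pointprop}(ii) they form a model of $\ol X$.

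By Lemma~\ref{projlem} and \eqref{limeq}, each $\ol W_\alpha$ is the base change of an open subspace $W_\alpha\subseteq X_\lambda$ which is closed in a polydisc. By Lemma~\ref{newtonlem} we can assume that all $W_\alpha$ are semistable charts.

There are finitely many identities expressing each $\ol U_i$ as a union of sets $\ol W_\alpha$, and each $\ol W_\alpha\cap\ol W_\beta$ as a finite union of principal subsets $(\ol W_\alpha)_b$. Lift the functions $b$ modulo $\pi$ using \eqref{limeq}. The same identities then hold in $X_\lambda$ for large $\lambda$. So the $W_\alpha$ form a semistable model $\gY$ for which each $U_{i,\lambda}$ is formal.

The reduction of $\gY|_{U_{i,\lambda}}$ becomes $\cY_i\otimes C^+/\pi$ over $C^+/\pi=\varinjlim A_\mu^+/\pi$. Ampleness descends to a finite level by \cite[Tag 09MT]{St}, so (i) holds over $S'=S_\mu$ for large $\mu$. Since stability is preserved by base change, (ii) follows from (i) and Lemma~\ref{minlem}(ii).
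\end{proof}

\begin{rem}
Take $S=\Spa(k,k^+)$ and its closed point. By Remark~\ref{formalrem}, any smooth $S$-curve has a semistable formal model over $l^+$, for a finite separable extension $(l,l^+)$ of $(k,k^+)$.
\end{rem}

\section{Relative skeletons}\label{skelsec}

\subsection{The relative interval}

\subsubsection{Monomial points}\label{intervalsec}
For an adic space $X$, let $\II_X\subset\BB^1_X$ be the subspace of points $\xi$ that are monomial over their image $x\in X$. This means that $|\sum c_iT^i|_\xi=\max_i|c_i|_x|T|_\xi^i$ for all $c_i\in k(x)$. It is the analogue, over a general base, of the unit interval of \cite[\S5.1]{HT}.

Over an affinoid, $\II_X$ is defined by conditions of the form $|g|\le|h|$. Each of them is the intersection of the constructible conditions $|g|\le\max(|h|,|\pi^n|)$. So $\II_X$ is pro-constructible, and hence spectral when $X$ is qcqs. Monomial valuations extend uniquely along algebraic extensions of valued ground fields, and remain monomial. Therefore the fiber of $\II_S$ over $s$ is identified with the interval $\II_\os$ of \S\ref{deformsec}. For the same reason, if $X'\to X$ is \'etale, then $\II_{X'}$ is the preimage of $\II_X$ in $\BB^1_{X'}$. In particular, the map $\II_{X'}\to\II_X$ is open.

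We write $\II_S\times_SX$ for the fiber product of topological spaces.

\begin{lem}\label{quotlem}
The map $\II_X\to\II_S\times_SX$ is a topological quotient map.
\end{lem}
\begin{proof}
We can assume that $X$ and $S$ are affinoid, so that this is a spectral map of spectral spaces. It suffices to show that every pair, consisting of a point $(r,x)$ and a generization $(r',x')$, lifts to such a pair in $\II_X$. Indeed, the map is then surjective, and a subset with closed preimage is pro-constructible and stable under specializations, hence closed.

If $T$ vanishes at $r$, we use the zero section. Otherwise, let $s$ be the image of $x$, and let $\Gamma_s,\Gamma_x,\Gamma_r$ be the divisible hulls of the value groups. The generizations correspond to convex subgroups $H_x$ and $H_r$, which have the same intersection $H_s$ with $\Gamma_s$. Choose a complement $Q_s$ of $H_s$ in $\Gamma_s$, and extend it to complements $Q_x$ and $Q_r$. Then each $\Gamma_\bullet=Q_\bullet\times H_\bullet$ is ordered lexicographically.

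Ordered abelian groups have the amalgamation property. So $Q_x$ and $Q_r$ embed over $Q_s$ into an ordered group $Q$, and $H_x$ and $H_r$ embed over $H_s$ into an ordered group $H$. The formula $|\sum c_iT^i|_\xi=\max_i|c_i|_x|T|_r^i$, computed in the lexicographic product $Q\times H$, defines a point $\xi\in\II_X$ over $(r,x)$. Dividing by $H$ gives a generization of $\xi$ over $(r',x')$.
\end{proof}

\subsubsection{Relative skeletons}
Let $X$ be an $S$-curve, and let $\Delta\subset X$ be a subset whose preimage in each geometric fiber is a skeleton. The metric deformations of the geometric fibers are Galois equivariant, so they define a map
$$\Phi_\Delta\colon\II_S\times_SX\to X$$
over $S$. We call $\Delta$ a {\em relative skeleton} if $\Phi_\Delta$ is continuous. In this case $\Phi_\Delta$ is a strong deformation retraction: it fixes $\Delta$, it is the identity for $r=0$, and it retracts $X$ onto $\Delta$ for $r=1$.

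By Lemma~\ref{quotlem}, continuity can be checked on the composition $\II_X\to X$. So by \S\ref{intervalsec} it can be checked on any \'etale covering of $X$ that is compatible with the deformations.

\subsection{Smooth curves}
The following argument adapts the torus action of \cite[\S5]{Ber} to adic spaces.

\begin{prop}\label{contprop}
Let $\gY$ be a semistable model of a smooth curve $X$ over an affinoid $S$. Then the skeletons $\Delta(\gY)_\os$ are the geometric fibers of a relative skeleton.
\end{prop}
\begin{proof}
These skeletons are Galois invariant, so they define a subset of $X$ and a map $\Phi$. By Lemma~\ref{chartlem}(ii) and \S\ref{sssec}, we can assume that $X=\cU^\ad$ and that there is an \'etale morphism $\phi\colon\cU\to\cN_a$ with $a\in A^\times$. We will construct a continuous map $\Psi\colon\II_X\to X$ and then compare it with $\Phi$.

Step 1. {\it Construction of $\Psi$.} Let $\GG_m$ act on $\cN_a$ by $z\cdot(u,v)=(zu,z^{-1}v)$. Using the map $(y,z)\mapsto z\cdot\phi(y)$, form
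$$\cP=(\cU\times\GG_m)\times_{\cN_a}\cU,$$
with projections $p\colon\cP\to\cU\times\GG_m$ and $q\colon\cP\to\cU$. The map $p$ is \'etale, so $\cP$ is a smooth curve over the first factor $\cU$. It has the section $e(y)=(y,1,y)$. The union of the connected components of the fibers that meet $e$ is open by \cite[15.6.5]{EGA}. Remove from it the closed set $p^{-1}(\cU\times\{1\})\setminus e(\cU)$, and call the result $\cQ$. The fibers of $\cQ\to\cU$ are geometrically irreducible, and $e$ is the whole preimage of $\cU\times\{1\}$ in $\cQ$.

Embed $\II_X$ into $(\cU\times\GG_m)^\ad$ by setting $z=1+T$. Consider the subspace
$$\Sigma=p^{-1}(\II_X)\cap\spe^{-1}(\cQ)\subset\cP^\ad.$$
The map $\Sigma\to\II_X$ is continuous and open, and we claim that it is bijective. Let $\xi\in\II_X$ lie over $x$. By Lemma~\ref{etalelem}, its preimages correspond to the points of the fiber of $\cQ\to\cU\times\GG_m$ over $\wt{k(\xi)}$. If $|T|_\xi<1$, then $z$ reduces to $1$, and the only such point is given by $e$. If $|T|_\xi=1$, then $\wt{k(\xi)}$ is the function field of $\GG_m$ over $\wt{k(x)}$, and the only such point is the generic point of the irreducible curve $\cQ\times_\cU\Spec\wt{k(x)}$. Thus $\Sigma\to\II_X$ is a homeomorphism. Let $\Psi$ be the composition of its inverse with $q$.

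Step 2. {\it If $\xi$ lies over $(r,x)$, then $\Psi(\xi)=\Phi(r,x)$.} The construction commutes with base change, so we can assume that $S$ is a geometric point and that $x$ lies in the closed fiber. Since $\phi$ is injective on tubes, it suffices to show that the two points have the same image under $\phi$ and the same specialization.

For $c\in C$ we have
$$|u-c|_{\phi(\Psi(\xi))}=|u(1+T)-c|_\xi=\max(|u-c|_x,\,|u|_x|T|_\xi).$$
If $\phi(x)$ is monomial, then $|u|_x\le|u-c|_x$, and so $\phi(\Psi(\xi))=\phi(x)$. Otherwise $\phi(x)$ lies in a disc $|u-c_0|<|c_0|$. For $r<1$ the formula then becomes \eqref{defeq} with $t=u/c_0-1$, and for $r=1$ it defines the root of this disc. In all cases $\phi(\Psi(\xi))=\Phi(r,\phi(x))=\phi(\Phi(r,x))$.

Set $y=\spe(x)$ and $y'=\spe(\Psi(\xi))$. If $r<1$, then $y'=q(e(y))=y$. If $r=1$, then $y'$ is the image of the generic point of $\cQ_y$. So it is a generization of $y$ lying over the generic point of the $\GG_m$-orbit of $\phi(y)$. If $y$ is a generic point or a node, this gives $\phi(y')=\phi(y)$, and hence $y'=y$. If $y$ is a smooth closed point, then $y'$ is the generic point of the component through $y$. In all cases $y'=\spe(\Phi(r,x))$ by Lemma~\ref{tubelem}.
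\end{proof}

\begin{cor}\label{affcor}
Let $W$ be a smooth $S$-chart. Then each geometric fiber of $W$ has a smallest skeleton, and these are the fibers of a relative skeleton $\Delta(W)$. If $W_b$ is a principal subset, then $\Delta(W_b)=\Delta(W)\cap W_b$. In each geometric fiber, a disc of the complement that meets $W_b$ lies in $W_b$ together with its root. In particular, the deformation of $W$ restricts to that of $W_b$.
\end{cor}
\begin{proof}
By Theorem~\ref{stableth}, $W$ has a stable model \'etale locally on $S$. Its skeletons are the smallest ones by Lemma~\ref{minlem}(i), so they do not depend on any choices, and continuity follows from Proposition~\ref{contprop}. The subset $W_b$ is formal for the stable model and the restricted model is stable. This implies the other claims.
\end{proof}

\begin{rem}
For a non-affinoid curve, the smallest skeletons of the fibers need not form a relative skeleton. Let $S$ be a unit disc with coordinate $a$, and let $X=\{|a|=1\}\cup\{|t|\ge|\pi|\}\subset\BB^1_S$. The monomial point of radius $|\pi|$ is retracted to radius $1$ over the Gauss point of $S$, but it is fixed over the specialization of the Gauss point where $|a|<1$. This is why a model has to be chosen in the next proof.
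\end{rem}

\subsection{The main theorem}

\begin{theor}\label{skelth}
Let $X$ be an $S$-curve, and let $Z\subset X$ be a closed subspace of relative dimension zero, possibly empty, such that $X\setminus Z$ is smooth over $S$. Then $X$ has a relative skeleton $\Delta$ containing $Z$. Moreover, given finitely many quasi-compact open subsets $O_i\subseteq X$ and finitely many points that are divisorial in their fibers, one can achieve that $\Phi_\Delta$ preserves each $O_i$ and that $\Delta$ contains these points.
\end{theor}

The proof occupies the rest of this subsection.

\subsubsection{The shells}
For each given divisorial point $x$ over $s$, choose a quasi-compact open neighborhood $O$ and a function $h\in\cO^+(O)$ whose residue at $x$ is transcendental over $\wt{k(s)}$. Add $O$ to the list of the $O_i$. By Proposition~\ref{modelprop}, there is a model $\gX$ for which all $O_i$ are formal.

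On each of the finitely many charts defining $\gX$, take the lattice generated by a topologically nilpotent unit, and extend it to a lattice on $X$ contained in $\cO^+$ by Lemma~\ref{latticelem}. Let $P$ be the product of these lattices, and replace $\gX$ by $\gX_P$. Next, choose a lattice $L$ in the ideal of $Z$. Now $X$ is covered by finitely many charts $U$ on which $P$ is generated by a topologically nilpotent unit $\varpi$ and $L$ is generated by functions $g_1,\dots,g_m$. The values $|\varpi|$ and $\rho=\max_j|g_j|$ at a point do not depend on the chart, and $Z=\{\rho=0\}$.

For $n\in\ZZ$ consider the rational subsets
$$W_{n,j}=\{x\in U:\ |\varpi^{n+1}|\le|g_j|=\rho\le|\varpi^n|\}.$$
They are smooth $S$-charts covering $X\setminus Z$. We claim that the intersection of any two of them, say $W_{n,j}\subseteq U$ and $W'_{n',j'}\subseteq U'$, is formal in both. It is empty if $|n-n'|>1$. Otherwise, over a common principal subset of $U$ and $U'$, it is cut out of $W_{n,j}$ by $|g'_{j'}/g_j|=1$, together with $|g_j/\varpi^n|=1$ if $n'=n-1$, or $|\varpi^{n+1}/g_j|=1$ if $n'=n+1$. This proves the claim.

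Let $\Delta$ be the union of $Z$ and all $\Delta(W_{n,j})$. By Corollary~\ref{affcor}, the skeletons, the discs of their complements and the deformations agree on the intersections. So the complement of $\Delta$ in each geometric fiber is a disjoint union of discs with roots in $\Delta$. We obtain a deformation $\Phi$ which fixes $Z$, preserves each $W_{n,j}$, and is continuous over $X\setminus Z$. It preserves $O_i$, because $O_i\cap W_{n,j}$ is formal in $W_{n,j}$.

Each disc of the complement lies in the tube of a closed point of a stable model. So if it meets $O$, then the residue of $h$ on it is a constant. Hence the given divisorial points lie in $\Delta$.

\subsubsection{Finiteness of the fibers}
We show that the geometric fibers of $\Delta$ are finite graphs. It suffices to work in one chart $U$, over a geometric point. There are finitely many points of $Z$ in $\ol U_\os$, and they are classical. The normalization of $\ol U_{\rm red}$ is smooth, and it is isomorphic to $\ol U$ away from $Z$. Around the preimages of these points, choose pairwise disjoint neighborhoods isomorphic to $\BB^1_{\ol S}$, with a coordinate $t$ that vanishes at the only point over $Z$.

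Shrinking the neighborhoods, we achieve the following on the closed fiber of each of them: $|\varpi|$ is constant, each non-zero $g_j$ satisfies $|g_j|=|c_jt^{e_j}|$ with $c_j\in C^\times$ and $e_j\ge1$, and each inequality $|g_l|\le|g_j|$ holds either everywhere or nowhere on $\{t\ne0\}$.

The rest of the closed fiber is quasi-compact and $\rho$ does not vanish on it, so $\rho>|\varpi^n|$ there for large $n$. Hence, for large $n$, the geometric fiber of $W_{n,j}$ is a disjoint union of annuli
$$|\varpi^{n+1}|\le|c_jt^{e_j}|\le|\varpi^n|.$$
By Lemma~\ref{minlem}(i) applied to $\cN_a$, the smallest skeleton of such an annulus is its segment of $t$-monomial points. As $n$ grows, these segments fit together into one segment on each branch, ending at the point of $Z$. The remaining finitely many $W_{n,j}$ contribute a finite graph. Thus each geometric fiber of $\Delta$ is a skeleton, and $\Phi=\Phi_\Delta$.

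\subsubsection{Continuity along $Z$}
Let $z\in Z$, and let $V$ be an open neighborhood of $z$. Since $\Phi$ fixes $z$, it suffices to find an open neighborhood of $z$ in $V$ which is preserved by $\Phi$. Take a chart $U$ containing $z$, and set
$$N(n)=\{x\in U:\ \rho\le|\varpi^n|\}.$$
This is a quasi-compact open set. It is preserved by $\Phi$, being the union of $Z\cap U$ and the sets $W_{n',j}$ with $n'\ge n$.

Take a geometric point over the image of $z$, use the notation of \S\ref{limitsec}, and lift $z$ to a point $\bar z\in\ol U_\os$. The affinoid $\ol Z\cap\ol U$ corresponds to a finite $C$-algebra. Its connected component $Z_0$ containing $\bar z$ consists of the generizations of $\bar z$, so it maps into $V$. Some function on $\ol U$ equals $0$ on $Z_0$ and $1$ on the other components. Approximate it modulo $\pi\cO^+$ by a function $h$ on $U_\lambda$. Then
$$V'=\{|h|\le|\pi|\}\cap V_\lambda\qquad\text{and}\qquad V''=\{|h|\ge1\}$$
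are disjoint open subsets of $U_\lambda$ whose preimages cover $\ol Z\cap\ol U=\bigcap_n\ol{N(n)}$. By compactness of the constructible topology, they cover $\ol{N(n)}$ for some $n$. After enlarging $\lambda$, we obtain that $N(n)_\lambda\subseteq V'\sqcup V''$.

The deformation lifts to $X_\lambda$. Its trajectories $r\mapsto\Phi(r,x)$ are connected, and those starting in $N(n)_\lambda$ stay there. Therefore it preserves $N(n)_\lambda\cap V'$. The image of this set in $X$ is open, contains $z$, lies in $V$ and is preserved by $\Phi$. This finishes the proof of Theorem~\ref{skelth}.\qed

\subsection{Complements}

\subsubsection{Berkovich spaces}
Assume that $S$ is of finite type over $\Spa(k,k^\circ)$, where $k$ is complete of rank one. Let $X^B$ be the associated compact Berkovich space, that is, the maximal Hausdorff quotient of $X$. Its points are the points of $X$ of rank one.

\begin{cor}
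Under the assumptions of Theorem~\ref{skelth}, there is a strong deformation retraction $[0,1]\times X^B\to X^B$ over $S^B$ onto a closed subset, all of whose geometric fibers are skeletons.
\end{cor}
\begin{proof}
Passing to the generization of rank one defines a continuous surjection $\II_X\to[0,1]\times X^B$. It is a quotient map, because the source is quasi-compact and the target is Hausdorff. Each of its fibers consists of specializations of one point, so the continuous map $\II_X\to X\to X^B$ induced by $\Phi_\Delta$ factors through it. The resulting homotopy retracts $X^B$ onto the set of points of $\Delta$ of rank one. This set is closed, being a retract of a Hausdorff space.
\end{proof}

\subsubsection{Non-reduced fibers}
Finally, we show that the assumption on the singularities in Theorem~\ref{skelth} cannot be omitted, even for flat affinoid curves over a smooth base.

\begin{exam}\label{counterexam}
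Let $k$ be algebraically closed and complete of rank one. Let $S=\BB^2_k$ with coordinates $a,b$, and let $X\subset\BB^2_S$ be given by
$$y(y-at-b)=0.$$
This is a flat $S$-curve, and its fibers are geometrically reduced except over the origin. Assume that $\Delta$ is a relative skeleton.

For $c\in k^\circ$ consider the classical points $x_n$ with $(a,b,t,y)=(\pi^n,-c\pi^n,c,0)$. Each $x_n$ is a node of its fiber, so it lies in no disc. Hence it is fixed by the retraction $\tau=\Phi_\Delta(1,\cdot)$. The $x_n$ converge to $x=(0,0,c,0)$, so by continuity they also converge to $\tau(x)$. If $t-c$ did not vanish at $\tau(x)$, then some open set $\{|t-c|\ge|\pi^m|\}$ would contain $\tau(x)$ and none of the $x_n$. Thus $\tau(x)=x$ for every $c\in k^\circ$. So the fiber of $\Delta$ over the origin contains infinitely many classical points, which is impossible for a skeleton.
\end{exam}

\end{document}
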